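\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propdfn}[thm]{Proposition-definition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newcommand{\gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ub}{\overline{\mathcal{U}}}
\newcommand{\cl}[1]{\widehat{#1}}

\begin{document}

\title{Integral points on torus torsors over abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
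\maketitle

\begin{abstract}
We solve the Lang--Vojta problem on the degeneracy of integral points for subvarieties of torus torsors over abelian varieties, over a function field of characteristic $p$. A subvariety with a Zariski dense set of integral points must come from the constant field, by pull-back along a morphism of torsors. No assumption is made on the trace or the $p$-rank of the abelian variety, or on the line bundles defining the torsor. When these bundles are algebraically trivial, the statement is a case of Hrushovski's Mordell--Lang theorem. Our result also covers points that meet the boundary with multiplicities divisible by a large power of $p$, and it has a version in which the exceptional places move. We give applications to complements of divisors in subvarieties of semiabelian varieties, and to linear relations between denominators of points on elliptic curves.
\end{abstract}

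\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $C$ be a smooth projective connected curve over $k$, and let $K=k(C)$. Given an abelian variety $A$ over $K$ and line bundles $L_1,\dots,L_r$ on $A$, we remove the zero sections and form
$$
G=L_1^{\times}\times_A\dots\times_A L_r^{\times}.
$$
This is a torsor over $A$ under the torus $T=\gm^r$. The conjectures of Lang and Vojta predict that the integral points of a subvariety $Y\subset G$ can be Zariski dense only for a geometric reason. In characteristic $p$ such reasons must include subvarieties defined over $k$, on which Frobenius may produce integral points of unbounded height.

When the $L_i$ are algebraically trivial, $G$ is a semiabelian variety and the question is part of the Mordell--Lang conjecture. Its characteristic $p$ form was stated by Abramovich and Voloch \cite{av}, who proved several cases, and it was proved by Hrushovski \cite{hr}. Finer descriptions of the points were obtained by Moosa and Scanlon \cite{ms} and by Ghioca and Yang \cite{gy}.

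For other line bundles there is no group law, and the Mordell--Lang theorem does not apply. If $L$ is ample, for instance, every morphism from $L^{\times}$ to a semiabelian variety factors through $A$. The simplest subvarieties of $L^{\times}$ are the graphs of sections of $L$, that is, the complements of divisors in $A$. Over number fields these were treated by Faltings \cite{fa}, and their semiabelian analogues by Vojta \cite{vo2}. In characteristic $p$, Voloch \cite{vol} treated affine open subsets of ordinary abelian varieties with sufficiently general Kodaira--Spencer class, and the distance estimates of \cite{hr} cover abelian varieties with no isotrivial factor. We know of no earlier result in characteristic $p$ for general subvarieties of $G$.

In this article we treat all $G$ and all $Y$. Call $Y$ \emph{special} if, after restricting $G$ to a translate of an abelian subvariety, $Y$ is a component of the inverse image of a variety defined over $k$ under a surjective morphism to a torus torsor defined over $k$ (Definition \ref{special}). Choose a model of $G$ over a dense open subset $U\subset C$. A point $y\in G(K)$ then has an order $\ord_v(y)\in\mathbb{Z}^r$ at each $v\in U$, and $y$ is integral when all these orders vanish. Put
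$$
N_n(y)=\#\{v\in U : \ord_v(y)\not\equiv 0 \bmod p^n\}.
$$
We prove the following result (see Theorem \ref{main}).

\begin{mainthm}
Let $Y$ be a closed subvariety of $G$.
\begin{enumerate}
\item[$(i)$] The Zariski closure of the set of integral points of $Y$ is a finite union of special subvarieties. For $n$ large enough, the same holds for the larger set $\{y\in Y(K): N_n(y)=0\}$.
\item[$(ii)$] For every $s$ there is an $n$ such that the points $y\in Y(K)$ with $N_n(y)\leq s$ lie on special subvarieties of $Y$ of bounded degree and height.
\end{enumerate}
\end{mainthm}

In particular, away from the special subvarieties of positive dimension, the height of a point of $Y$ is bounded in terms of the number of places where it is not integral, counted without multiplicity.

We use Hrushovski's theorem on infinitely $p$-divisible points of semiabelian varieties, together with his method of passing to a saturated separably closed field. On a torsor, divisibility has no meaning. We replace it by the vanishing of a canonical function with values in Kummer classes, in the spirit of N\'eron functions and of the canonical splittings of Mazur and Tate \cite{mt}. This function is compatible with products of torsors. So the quotient of two points on which it vanishes, lying above $x+c$ and $x$, is a point of the same kind on the quotient of $G$ translated by $c$ by $G$ itself. The latter torsor is a semiabelian variety by the theorem of the square. This is how we control the line bundles on the non-isotrivial part of $A$.

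As one application, let $B(P)\in k[t]$ be the denominator of a point $P$ on a non-isotrivial elliptic curve over $k(t)$. Then the number of non-zero coefficients of $B(P)$ tends to infinity with the height of $P$. This is a case of a finiteness theorem for linear equations in denominators (Corollary \ref{eds}). For perfect powers among such denominators, see Cornelissen and Reynolds \cite{cr}.

Section \ref{prelim} collects what we need on torus torsors and separably closed fields. In Section \ref{normalised} we construct the canonical function and relate it to the numbers $N_n(y)$ by Kummer theory. Section \ref{results} contains the proof of the theorem and the applications.

The proof uses compactness, so $n$ and the height bound are not effective. In particular we do not obtain a bound linear in $s$. Nor do we describe the integral points inside a special subvariety, as \cite{ms} does for semiabelian varieties over finite fields.

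\section{Preliminaries}
\label{prelim}

\subsection{Torus torsors}

A \emph{torus torsor} over a field is a torsor $\pi:G\to A$ under a split torus $T$, where $A$ is an abelian variety. The origin of $A$ plays no role, and we shall move it freely. A character $\chi$ of $T$ defines a line bundle $L_{\chi}$ on $A$. For $T$-torsors $G$ and $G'$ over $A$, we write $GG'$ for the contracted product, and similarly $G^{-1}$ and $G^m$. Points $y$ and $y'$ above the same point of $A$ have a product $yy'\in GG'$.

If every $L_{\chi}$ is algebraically trivial, the choice of a rational point above $0$ makes $G$ a semiabelian variety. The group law of a semiabelian variety is written additively. We write $t_c$ for translation by $c$, and $\phi_L:A\to A^t$ for the homomorphism $c\mapsto t_c^*L\otimes L^{-1}$. For standard facts on abelian varieties we refer to \cite{mu}.

A \emph{morphism} $f:G\to G'$ of torus torsors is a morphism of varieties such that $f(ty)=\tau(t)f(y)$ for some homomorphism $\tau:T\to T'$. It induces a morphism $\alpha:A\to A'$, and it factors as
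\begin{equation}
\label{factor}
G\longrightarrow \tau_*G\simeq\alpha^*G'\longrightarrow G'.
\end{equation}
We call $f$ a \emph{fibration} if $\tau$ and $\alpha$ are surjective. Then both arrows in \eqref{factor} are faithfully flat. Hence, for $Y'\subset G'$ closed and irreducible, every component of $f^{-1}(Y')$ has dimension $\dim Y'+\dim G-\dim G'$.

\begin{dfn}
\label{special}
Let $\kappa\subset\Omega$ be algebraically closed fields and let $G\to A$ be a torus torsor over $\Omega$. A closed irreducible subvariety $Y\subset G$ is \emph{$\kappa$-special} if there exist
\begin{itemize}
\item a translate $B\subset A$ of an abelian subvariety,
\item a torus torsor $G_0$ over $\kappa$ and a closed irreducible subvariety $Y_0\subset G_0$,
\item a fibration $f:G|_B\to G_{0,\Omega}$,
\end{itemize}
such that $Y$ is an irreducible component of $f^{-1}(Y_{0,\Omega})$. For $(\kappa,\Omega)=(k,\Kb)$ we simply say \emph{special}.
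\end{dfn}

\begin{rmk}
\label{pullback}
Points are special. By the dimension formula above, every component of the inverse image of a $\kappa$-special subvariety under a fibration is $\kappa$-special.
\end{rmk}

Let $\psi:A\to A$ be a morphism. An \emph{$m$-th root of $G$ along $\psi$} is a $T$-torsor $G'$ over $A$ together with a morphism $\varphi:G'\to G$ which induces $\psi$ on $A$ and $t\mapsto t^m$ on $T$. Equivalently, it is an isomorphism $G'^{\,m}\simeq\psi^*G$.

\begin{lem}
\label{root}
For every rational point $a$ of $A$ and every $m\geq1$, the torsor $G$ has an $m$-th root along $z\mapsto a+2mz$.
\end{lem}

\begin{proof}
Let $L=t_a^*L_{\chi}$. The theorem of the cube gives
$$
[2m]^*L\simeq\bigl(L^{2m+1}\otimes[-1]^*L^{2m-1}\bigr)^{m}.
$$
Apply this to a basis of the characters of $T$.
\end{proof}

\subsection{Separably closed fields}

We refer to \cite{bo} for the model theory used here. Let $K^s$ be the separable closure of $K$, and let $\UU$ be a sufficiently saturated and homogeneous elementary extension of $K^s$. A set is \emph{small} if its cardinality is less than the degree of saturation. The field
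$$
\kk=\bigcap_n\UU^{p^n}
$$
is algebraically closed. It contains $k$ and does not contain $K$.

A \emph{base} is a small subfield $E\subset\UU$ which contains $K$, is algebraically closed in $\UU$, and satisfies $E=KE^p$. The bases are exactly the small elementary substructures of $\UU$ containing $K$. Every small set lies in a base. If a small field $F\supset K$ satisfies $F=KF^p$, then $\UU/F$ is separable, so the algebraic closure of $F$ in $\UU$ is a base.

Let $y$ be a $\UU$-point of a variety over a base $E$. Its \emph{locus} over $E$ is the smallest closed $E$-subvariety containing it. The locus is geometrically integral, because $\UU/E$ is regular. The \emph{$E$-conjugates} of $y$ are its images under $\Aut(\UU/E)$.

\begin{lem}
\label{conj}
The $E$-conjugates of $y$ are Zariski dense in its locus $Z$, viewed over $\Ub$. For every base $E'\supset E$, some $E$-conjugate of $y$ has locus $Z$ over $E'$.
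\end{lem}

\begin{proof}
The closure of the set of conjugates is defined over $\UU$. Its field of definition is fixed by $\Aut(\UU/E)$, so it is contained in $E$. This proves the first assertion. The second follows by saturation.
\end{proof}

For a semiabelian variety $S$ over a base $E$, put
$$
S^{\sharp}=\bigcap_n p^nS(\UU),\qquad \cl{S(E)}=\bigcap_n\bigl(S(E)+p^nS(\UU)\bigr).
$$
Multiplication by $p$ factors through the relative Frobenius. It follows that $S^{\sharp}=S(\kk)$ when $S$ is defined over $\kk$.

\begin{lem}
\label{closure}
Let $y\in\cl{S(E)}$.
\begin{enumerate}
\item[$(1)$] For every $N\geq1$ one can write $y=a+Nz$ with $a\in S(E)$ and $z\in S(\UU)$. In any such expression, $z\in\cl{S(E)}$.
\item[$(2)$] The $E$-conjugates of $y$ lie in $y+S^{\sharp}$.
\item[$(3)$] If $y$ lies in a semiabelian subvariety $S'$ defined over $E$, then $y\in\cl{S'(E)}$.
\item[$(4)$] The algebraic closure $E\langle y\rangle$ of $E(y)$ in $\UU$ is a base.
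\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Such expressions exist because $S(\UU)$ is divisible by every integer prime to $p$. If also $y=a'+Np^nz'$, then $N(z-p^nz')\in S(E)$. So $z-p^nz'$ is algebraic over $E$, and therefore lies in $S(E)$.

$(2)$ Apply an automorphism to $y=a+p^nz$ and subtract.

$(3)$ Write $y=a+p^nz$. The image of $z$ in $S/S'$ is algebraic over $E$, hence $E$-rational. It lifts to some $b\in S(E)$, since $S'$ is smooth and $E$ is separably closed. Then $y=(a+p^nb)+p^n(z-b)$, with $a+p^nb\in S'(E)$ and $z-b\in S'(\UU)$.

$(4)$ By $(1)$ there are points $y_0=y,y_1,\dots$ with $y_i-py_{i+1}\in S(E)$. The field $F=E(y_0,y_1,\dots)$ is algebraic over $E(y)$. Since $[p]$ factors through Frobenius, $F=EF^p=KF^p$.
\end{proof}

Call a semiabelian variety over $\Ub$ \emph{isotrivial} if it is isogenous to one defined over $\kk$. Semiabelian subvarieties and homomorphisms of semiabelian varieties defined over $\kk$ are again defined over $\kk$. So isotriviality passes to products, subvarieties and quotients. Moreover, if $S$ is defined over $\UU$ and $S_0$ over $\kk$, a homomorphism $S\to S_0$ over $\Ub$ becomes defined over $\UU$ after composition with a power of the relative Frobenius of $S_0$.

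The following theorem is the one deep result that we use.

\begin{thm}[Hrushovski]
\label{hrush}
Let $S$ be a semiabelian variety over $\UU$. Let $W\subset S$ be a closed geometrically irreducible subvariety which meets a coset of $S^{\sharp}$ in a Zariski dense set. Then there are semiabelian subvarieties $H\subset S'\subset S$ such that $W$ lies in a translate of $S'$, $W+H=W$, and $S'/H$ is isotrivial.
\end{thm}

This is the statement to which the Mordell--Lang conjecture is reduced in \cite{hr}, and which is proved there. See also \cite{bo}, and see \cite{bbp,ea} for the socle argument in the setting of finite $U$-rank that the semiabelian case requires. By Lemmas \ref{conj} and \ref{closure} $(2)$, the theorem applies to the locus over $E$ of any point of $\cl{S(E)}$.

\subsection{Change of constants}

\begin{lem}
\label{constants}
Let $k_1$ be an algebraically closed field with $k\subset k_1\subset\kk$, and let $\Omega$ be the algebraic closure of $Kk_1$. Let $Y$ be a closed irreducible subvariety of a torus torsor over $\Omega$. If $Y_{\Ub}$ is $\kk$-special, then $Y$ is $k_1$-special.
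\end{lem}

\begin{proof}
Take $B$, $G_0$, $Y_0$ and $f$ as in Definition \ref{special}. Spread out $(G_0,Y_0)$ over an integral $k_1$-variety $P$ whose function field is contained in $\kk$. The field $\Omega$ has transcendence degree one over $k_1$ and is not contained in $\kk$. So $\Omega$ and $\kk$ are linearly disjoint over $k_1$.

We may therefore spread out $(B,f)$ over an integral $\Omega$-variety $Q$ that dominates $P_{\Omega}$. After shrinking $Q$, the conditions of Definition \ref{special} hold at each of its points. The image of $Q$ contains a point of $P(k_1)$. Specialise at an $\Omega$-point of $Q$ above it.
\end{proof}

\section{Normalised points}
\label{normalised}

In this section $m$ denotes a power of $p$.

\subsection{A canonical function}

Let $E$ be a base and let $G\to A$ be a $T$-torsor over $E$.

\begin{propdfn}
\label{ell}
Let $y\in G(\UU)$, and suppose that $x=\pi(y)$ lies in $\cl{A(E)}$. Make the following choices:
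\begin{itemize}
\item an expression $x=a+Nz$ with $a\in A(E)$, $z\in A(\UU)$ and $N\geq1$;
\item an $m$-th root $\varphi:G'\to G$ over $E$ along $t_a\circ[N]$;
\item a point $w\in G'(\UU)$ above $z$.
\end{itemize}
Write $y=t\,\varphi(w)$ with $t\in T(\UU)$. Then the class
$$
\ell_m(y)=[t]\in T(\UU)/T(E)T(\UU)^m
$$
does not depend on the choices. We say that a point $y\in G(\UU)$ is \emph{normalised over $E$} if $\pi(y)\in\cl{A(E)}$ and $\ell_m(y)=1$ for all $m$.
\end{propdfn}

\begin{proof}
Choices exist with $N=2m$, by Lemmas \ref{root} and \ref{closure} $(1)$. Changing $w$ changes $t$ by an $m$-th power.

For any $N'$, Lemma \ref{closure} $(1)$ allows us to write $z=b+N'z'$ with $b\in A(E)$. Pulling back $G'$ along $t_b\circ[N']$ gives new choices with the same $t$. Call these a \emph{refinement} of the old ones.

Consider two sets of choices, with $x=a_1+N_1z_1=a_2+N_2z_2$. Write $z_1=b_1+N_2z$ with $b_1\in A(E)$. Then $N_2(z_2-N_1z)\in A(E)$, so $z_2=b_2+N_1z$ with $b_2\in A(E)$. After refinement we may thus assume that $a$, $N$ and $z$ are the same for both.

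The two roots $G'_1$ and $G'_2$ then differ by line bundles of order dividing $m$. Such bundles are algebraically trivial, so they become trivial on pull-back along $t_b\circ[m]$. After one more refinement we have $G'_1=G'_2$. Now $\varphi_1/\varphi_2$ is an $E$-morphism $A\to T$, that is, an element of $T(E)$.
\end{proof}

A point normalised over $E$ is normalised over every larger base, and its $E$-conjugates are normalised over $E$.

\begin{prop}
\label{props}
Let all torsors and morphisms be defined over $E$.
\begin{enumerate}
\item[$(1)$] We have $\ell_m(yy')=\ell_m(y)\ell_m(y')$. For a morphism $f$ inducing $\tau$ on the tori, we have $\ell_m(f(y))=\tau(\ell_m(y))$.
\item[$(2)$] A normalised point of a semiabelian variety $S$ lies in $\cl{S(E)}$.
\item[$(3)$] If $G$ is defined over $E\cap\kk$, then every point of $G(\kk)$ is normalised.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ Fix an expression $x=a+2mz$. Roots along $t_a\circ[2m]$ can be multiplied, and they can be pushed out along $\tau$. By \eqref{factor}, it remains to treat the projection $\alpha^*G_1\to G_1$. Let $\alpha_0=\alpha-\alpha(0)$, which is a homomorphism. Then
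$$
\alpha\circ t_a\circ[2m]=t_{\alpha(a)}\circ[2m]\circ\alpha_0 .
$$
So a root of $G_1$ along $t_{\alpha(a)}\circ[2m]$ pulls back by $\alpha_0$ to a root of $\alpha^*G_1$ along $t_a\circ[2m]$. The two roots give the same $t$.

$(2)$ Let $y$ be normalised. Write $\pi(y)=a+mz$ with $a\in A(E)$, and lift $a$ to $s\in S(E)$. The map $w\mapsto s+mw$ is an $m$-th root along $t_a\circ[m]$. So $\ell_m(y)=1$ gives $y\in S(E)+mS(\UU)$.

$(3)$ Take $a=0$ and $N=2m$, a root defined over $E\cap\kk$, and $z$ and $w$ with coordinates in $\kk$. Then $t\in T(\kk)\subset T(\UU)^m$.
\end{proof}

\subsection{Kummer classes of rational points}
\label{kummer}

Let $G\to A$ be a $T$-torsor over $K$. Fix a dense open subset $U\subset C$, an abelian scheme $\mathcal{A}$ over $U$ extending $A$, and a $T$-torsor $\mathcal{G}\to\mathcal{A}$ extending $G$.

For $y\in G(K)$, the point $x=\pi(y)$ extends to a section of $\mathcal{A}$, and $y$ is a rational section of the torsor $x^*\mathcal{G}$ on $U$. So at each closed point $v\in U$ it has an order $\ord_v(y)$, which is a cocharacter of $T$. We define $N_n(y)$ as in the introduction. It is non-decreasing in $n$, and it vanishes on the set $\mathcal{G}(U)$ of integral points.

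\begin{prop}
\label{descent}
Let $m=p^n$. There is a finite set of points $a\in A(K)$, each with an $m$-th root $\varphi_a:G_a\to G$ over $K$ along $t_a\circ[2m]$, such that every $y\in G(K)$ can be written
\begin{equation}
\label{decomp}
y=t\,\varphi_a(w),\qquad t\in T(K),\quad w\in G_a(K).
\end{equation}
Moreover:
\begin{enumerate}
\item[$(1)$] if $N_n(y)=0$, one can take $t$ in a finite set independent of $y$;
\item[$(2)$] if $N_n(y)\leq s$, one can take the coordinates of $t$ in a finite-dimensional $k$-subspace of $K$, depending on $n$ and $s$ but not on $y$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Lang--N\'eron theorem \cite{la}, the group $A(K)/2mA(K)$ is finite. Let $a$ run through a set of representatives, and choose $\varphi_a$ by Lemma \ref{root}. This gives \eqref{decomp}. By changing $w$ we may multiply $t$ by any element of $T(K)^m$.

The roots $\varphi_a$ extend over the complement of a finite set $\Sigma\supset C\setminus U$. For $v\notin\Sigma$ we then have $\ord_v(t)=\ord_v(y)-m\ord_v(w)$.

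Since $\Pic(C)[m]$ is finite, only finitely many classes in $K^{\times}/K^{\times m}$ have all their orders outside $\Sigma$ divisible by $m$. This proves $(1)$.

For $(2)$, let $u$ be a coordinate of $t$, and put $s'=s+\#\Sigma$. We can write $\dv(u)=mD+D'$ with $D'\geq0$ and $\deg D'\leq ms'$. Thus $\deg D\geq-s'$. Let $g$ be the genus of $C$, and fix $v_0\in C(k)$. By Riemann--Roch, $D+(g+s')v_0$ is linearly equivalent to an effective divisor. So after multiplication by an $m$-th power, $u$ lies in $H^0(C,\mathcal{O}(m(g+s')v_0))$.
\end{proof}

\section{Integral points on subvarieties}
\label{results}

\subsection{The structure theorem}

We keep the notation of Section \ref{kummer} and fix a locally closed embedding of $G$ in a projective space over $K$. A closed subvariety of $G_{\Kb}$ has \emph{complexity at most $h$} if its projective closure is the zero set of forms of degree at most $h$ whose coefficients have Weil height at most $h$.

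\begin{thm}
\label{main}
Let $Y\subset G$ be a closed subvariety.
\begin{enumerate}
\item[$(i)$] Suppose that $Y$ is geometrically irreducible, and that for every $n$ the set
$$
\Lambda_n=\{y\in Y(K):N_n(y)=0\}
$$
is Zariski dense in $Y$. Then $Y_{\Kb}$ is special. Consequently, for arbitrary $Y$, the closure of $Y(K)\cap\mathcal{G}(U)$ is a finite union of special subvarieties, and so is the closure of $\Lambda_n$ for all large $n$.
\item[$(ii)$] For every $s$ there are $n$ and $h$ such that every $y\in Y(K)$ with $N_n(y)\leq s$ lies on a special subvariety of $Y_{\Kb}$ of complexity at most $h$.
\end{enumerate}
\end{thm}

Both parts will follow from a statement over $\UU$.

\begin{prop}
\label{locus}
Let $G$ be a torus torsor over a base $E$, and let $y\in G(\UU)$ be normalised over $E$. Then the locus $Y$ of $y$ over $E$ is $\kk$-special.
\end{prop}

We need two lemmas. In both, $G$, $E$, $y$ and $Y$ are as in the proposition, and $x=\pi(y)$. The first deals with the fibres of $\pi$.

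\begin{lem}
\label{fibre}
Suppose that no non-trivial subtorus of $T$ stabilises $Y$. Then there is a finite tuple $b$ in $\kk$ such that $y$ is algebraic over the field $E(x,b)$.
\end{lem}

\begin{proof}
Let $F=E\langle x\rangle$, which is a base by Lemma \ref{closure} $(4)$. In Proposition-definition \ref{ell}, the point $z$ is algebraic over $E(x)$. So $z\in A(F)$, and we can choose $w\in G'(F)$. The equality $\ell_m(y)=1$ then shows that $y\in T(\UU)^m\,G(F)$.

Hence every $F$-conjugate $y'$ of $y$ satisfies $y'/y\in T(\UU)^m$ for all $m$, that is, $y'/y\in T(\kk)$. By Lemma \ref{conj}, the locus of $y$ over $F$ has the form $Z_0\,y$, where $Z_0\subset T$ is defined over $\kk$. Since $y$ is generic in $Y$ over $E$ and $F$ is algebraic over $E(x)$, this locus is an irreducible component of the geometric fibre $Y_x$.

Suppose that a subtorus $T'$ stabilises $Z_0$. Then $T'y\subset Y$. This is a closed condition on $y$ defined over $E$, so $T'$ stabilises $Y$ and is trivial. Thus $Z_0$ has finite stabiliser.

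Let $b$ be a finite tuple in $\kk$ over which $Z_0$ is defined. The set of $u\in G_x(\Ub)$ such that $Z_0\,u$ is a component of $Y_x$ is finite. It contains $y$ and is stable under $\Aut(\Ub/E(x,b))$. The lemma follows.
\end{proof}

The second lemma controls the line bundles.

\begin{lem}
\label{square}
Suppose that $A$ has no non-zero isotrivial abelian subvariety, that $x$ has locus $A$ over $E$, and that $y$ is algebraic over $E(x)$. Then every $L_{\chi}$ is algebraically trivial.
\end{lem}

\begin{proof}
By Lemma \ref{conj}, choose an $E$-conjugate $y'$ of $y$ with locus $Y$ over $E\langle x\rangle$. Put $c=\pi(y')-x$. Then $(x,c)$ is a generic point of $A\times A$ over $E$. By Lemma \ref{closure}, we have $c\in A^{\sharp}$, and $F=E\langle c\rangle$ is a base. The locus of $x$ over $F$ is still $A$.

Consider the torsor $S=(t_c^*G)\,G^{-1}$ over $F$. Its line bundles have classes $\phi_{L_{\chi}}(c)\in A^t$, so we may regard $S$ as a semiabelian variety. View $y'$ as a point of $t_c^*G$ above $x$, and put
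$$
w=y'y^{-1}\in S(\UU).
$$
By Proposition \ref{props} $(1)$ and $(2)$, $w$ lies in $\cl{S(F)}$. It is algebraic over $F(x)$, because $y$ and $y'$ are. So its locus $W$ over $F$ dominates $A$ and has dimension $\dim A$.

Apply Theorem \ref{hrush} to $W$, and let $H\subset S'$ be the resulting subgroups. Then $\pi(S')=A$. So $A/\pi(H)$ is a quotient of $S'/H$. It is therefore isotrivial, hence zero. On the other hand $\dim H\leq\dim W=\dim A$. It follows that $H\to A$ is an isogeny of abelian varieties.

The torsor $S$ becomes trivial on pull-back to $H$. So each $\phi_{L_{\chi}}(c)$ lies in the kernel of the dual isogeny, and is killed by some integer $N\geq1$. The homomorphism $N\phi_{L_{\chi}}$ is defined over $E$ and vanishes at the generic point $c$. Therefore $\phi_{L_{\chi}}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{locus}]
By Lemma \ref{conj}, we may at any time enlarge the base $E$ and replace $y$ by a conjugate, without changing $Y$. So we may assume that any finite collection of objects defined over $\UU$ is defined over $E$.

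\medskip
\emph{Step 1: reductions.} Let $X$ be the closure of $\pi(Y)$. Move the origin to a point of $X(E)$, and replace $A$ by the abelian subvariety generated by $X$. The point $y$ remains normalised, by Lemma \ref{closure} $(3)$ and Proposition \ref{props} $(1)$.

Next, move the origin to $\pi(y)$, enlarge $E$ to contain this point, and replace $y$ by a conjugate. By Lemma \ref{closure} $(2)$ we now have $x=\pi(y)\in A^{\sharp}$. Later conjugations preserve this property.

Finally, divide $G$ by the largest subtorus of $T$ that stabilises $Y$. This is harmless by Remark \ref{pullback}. We may thus assume that Lemma \ref{fibre} applies.

Let $A_1$ be the sum of the simple abelian subvarieties of $A$ that are not isotrivial. Then $A/A_1$ is isotrivial. Choose a surjective homomorphism $\rho:A\to A_0$ over $E$, with $A_0$ defined over $E\cap\kk$, whose kernel has reduced identity component $A_1$. Put $\xi=\rho(x)$. Then $\xi\in A_0^{\sharp}=A_0(\kk)$.

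\medskip
\emph{Step 2: each $L_{\chi}$ is algebraically trivial on $A_1$.} Take $b\in\gm^d(\kk)$ as in Lemma \ref{fibre}, large enough that $\xi$ is defined over $E(b)$. The point $(x,b)$ lies in $(A\times\gm^d)^{\sharp}$. Let $W$ be its locus over $E$, and let $H\subset S'$ be given by Theorem \ref{hrush}.

The group $S'$ surjects onto $A$, because $X$ generates $A$. So $(A\times\gm^d)/S'$ is a torus, and $S'$ contains $A\times\{1\}$. The image of $A_1$ in the isotrivial group $S'/H$ is zero. Hence $A_1\subset H$, and $W$ is stable under $A_1$.

Let $F=E\langle b\rangle$. The locus of $x$ over $F$ is a component of the fibre of $W$ above $b$, so it is stable under $A_1$. It is also contained in $\rho^{-1}(\xi)$. It is therefore equal to $x+A_1$. As in Step 1, $y$ is a point of $G|_{x+A_1}$ normalised over $F$. It is algebraic over $F(x)$ by the choice of $b$. The claim now follows from Lemma \ref{square}.

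\medskip
\emph{Step 3: separating a constant torsor from a semiabelian variety.} Let $L=L_{\chi}$. By Step 2, $\phi_L$ maps $A_1$ into the kernel of $A^t\to A_1^t$. This kernel is isotrivial, so $\phi_L(A_1)=0$.

Choose $\nu:A_0\to A$ over $\Ub$ with $\rho\nu=[N]$ for some $N\geq1$. The endomorphism $[N]-\nu\rho$ maps $A$ into $A_1$. Since $\phi_L$ is symmetric and kills $A_1$, we obtain
$$
N^2\phi_L=(\nu\rho)^t\,\phi_L\,(\nu\rho).
$$
So $L^{N^2}$ is algebraically equivalent to $\rho^*\nu^*L$. The bundle $\nu^*L$ on $A_0$ is algebraically equivalent to one defined over $\kk$.

The map $G\to G^{N^2}$ is a finite fibration. By Remark \ref{pullback} we may replace $G$, $Y$ and $y$ by their images. We then have
$$
G=(\rho^*G_0)\,S,
$$
where $G_0$ is a $T$-torsor over $A_0$ defined over $\kk$, and $S$ is a semiabelian extension of $A$ by $T$. The subgroup $\ker(\rho\pi)$ of $S$ acts freely on $G$, through translation on the factor $S$.

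Choose a section $\sigma$ of $G_0$ over an open neighbourhood $V$ of $0$ in $A_0$, both defined over $\kk$. Assume that all these objects are defined over $E$. The open set $V$ meets $\rho(X)$, so it contains the generic point $\xi$ of $\rho(X)$. Write
$$
y=\sigma(\xi)\,u,\qquad u\in S(\UU).
$$
By Proposition \ref{props}, $u\in\cl{S(E)}$. Let $W$ now denote the locus of $u$ over $E$. Over $\rho^{-1}(V)$, multiplication by $\sigma$ identifies $S$ with $G$ and $W$ with $Y$. This identification commutes with the action of $\ker(\rho\pi)$.

\medskip
\emph{Step 4: the fibration.} Apply Theorem \ref{hrush} to $W$, obtaining $H_1\subset S'$. Again $S'$ surjects onto $A$. So $S/H_1$ is a quotient of $(S'/H_1)\times T$, and it is isotrivial.

Choose a homomorphism $h_1:S\to S_1$ over $\UU$, with $S_1$ defined over $\kk$, whose kernel has reduced identity component $H_1$. Let $S_0\subset S_1\times A_0$ be the image of
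$$
h=(h_1,\rho\pi).
$$
It is defined over $\kk$. The reduced identity component $H$ of $\ker h$ is contained in $H_1\cap\ker(\rho\pi)$. Hence $H$ acts on $G$ and stabilises $Y$.

Write $S_0$ as an extension of an abelian variety $B_0$ by a torus $T_0$. The map $h$ induces surjections $\tau:T\to T_0$ and $\alpha:A\to B_0$. The second projection induces $\beta:B_0\to A_0$, which is defined over $\kk$ and satisfies $\rho=\beta\alpha$. Consider the $T_0$-torsor $G_1=(\tau_*\beta^*G_0)\,S_0$ over $B_0$, defined over $\kk$, and the fibration
$$
f:G\longrightarrow G_1,\qquad g\,s\longmapsto\tau_*(g)\,h(s).
$$
The map $f$ is $H$-invariant, and $\dim H=\dim G-\dim G_1$. Let $Y_1$ be the closure of $f(Y)$. Since $Y$ is stable under $H$, we have $\dim Y\geq\dim Y_1+\dim H$. So $Y$ is an irreducible component of $f^{-1}(Y_1)$.

It remains to descend $Y_1$ to $\kk$. We have $\alpha(x)\in B_0^{\sharp}=B_0(\kk)$. Hence $h(u)\in t\,S_0(\kk)$ for some $t\in T_0(\UU)$. Let $y'=\sigma(\xi')u'$ be an $E$-conjugate of $y$. Then $\sigma(\xi')\in G_0(\kk)$. Also $u'-u\in S^{\sharp}$, so $h(u')\in t\,S_0(\kk)$. Thus
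$$
t^{-1}f(y')\in G_1(\kk).
$$
By Lemma \ref{conj} these points are dense in $t^{-1}Y_1$, which is therefore defined over $\kk$. The fibration $t^{-1}f$ shows that $Y$ is $\kk$-special.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Consider the following conditions on a point $y\in Y(\UU)$:
\begin{itemize}
\item for each proper closed $K^s$-subvariety $Z\subset Y$, the condition $y\notin Z$;
\item for each $m$, the condition that $y=t\,\varphi_a(w)$ for some $w\in G_a(\UU)$, where $a$ and $t$ belong to the finite sets of Proposition \ref{descent} $(1)$.
\end{itemize}
Each condition is a first-order formula. Any finite number of them are satisfied by a point of $\Lambda_n$, for $n$ large. By saturation some $y$ satisfies them all. It has locus $Y$ over $K^s$ and is normalised over $K^s$. By Proposition \ref{locus} and Lemma \ref{constants}, $Y_{\Kb}$ is special.

Now let $Y$ be arbitrary. The closures of the sets $\Lambda_n$ decrease, so they are eventually constant. Each geometric component of the limit is defined over $K$ and meets every $\Lambda_n$ in a dense set. It is therefore special. The same argument applies to the components of the closure of $Y(K)\cap\mathcal{G}(U)$.

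\medskip
$(ii)$ Suppose that the assertion fails for some $s$. Then for each $i$ there is a point $y_i\in Y(K)$ with $N_i(y_i)\leq s$ which lies on no special subvariety of $Y_{\Kb}$ of complexity at most $i$.

Fix a non-principal ultrafilter on $\mathbb{N}$, and denote ultrapowers by an asterisk. Choose $\UU$ to contain $(K^s)^*$ as a small elementary substructure. Put $k_1=k^*\subset\kk$ and $K_1=Kk_1$. The separable closure $E$ of $K_1$ is a base. The sequence $(y_i)$ defines a point $y\in Y(K^*)$.

Fix $m=p^n$. For $i\geq n$ we have $N_n(y_i)\leq s$. By Proposition \ref{descent} $(2)$, we can write $y=t\,\varphi_a(w)$ with $a\in A(K)$ and $w\in G_a(K^*)$, where the coordinates of $t$ lie in the ultrapower of a finite-dimensional $k$-subspace of $K$. Hence $t\in T(K_1)$. As $m$ was arbitrary, $y$ is normalised over $E$.

By Proposition \ref{locus} and Lemma \ref{constants}, the locus $Z\subset Y$ of $y$ over $E$ is $k_1$-special. The variety $Z$ and the data $B$, $f$, $G_0$, $Y_0$ of Definition \ref{special} are given by finitely many polynomials. Their coefficients lie in $\overline{K_1}\subset\Kb^{\,*}$, and those of $G_0$ and $Y_0$ lie in $k^*$. The requirements of the definition are constructible conditions on these coefficients. By \L o\'s's theorem, $Z$ is represented by a sequence of subvarieties $Z_i\subset Y_{\Kb}$ such that, for almost all $i$, $Z_i$ is special and contains $y_i$.

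An element of $\overline{K_1}$ is represented by a sequence of roots of non-zero polynomials of fixed degree, with coefficients in a fixed finite-dimensional $k$-subspace of $K$. Such a sequence has bounded height. So the $Z_i$ have bounded complexity for almost all $i$. This contradicts the choice of the $y_i$.
\end{proof}

\begin{rmk}
The special subvarieties cannot be omitted. If $Y$ and $G$ are defined over $k$, the points of $Y(k)$ are integral and dense. If they are defined over a finite field, the Frobenius iterates of a non-constant integral point are integral and have unbounded height.
\end{rmk}

\subsection{Complements of divisors}

We now deduce a counterpart in characteristic $p$ of the main theorem of \cite{vo2}. Let $S$ be a semiabelian variety over $K$ with split toric part, extended to a semiabelian scheme $\mathcal{S}$ over $U$. Let $X\subset S$ be a closed geometrically irreducible subvariety. Let $D$ be an effective divisor on $S$ not containing $X$, and let $\mathcal{D}$ be its closure in $\mathcal{S}$.

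\begin{cor}
\label{divisor}
Suppose that, for every $n$, the points $P\in\mathcal{S}(U)$ of $X\setminus D$ for which $P^*\mathcal{D}$ is divisible by $p^n$ are Zariski dense in $X$. (This holds if the integral points of $X\setminus D$ are dense.) Then there exist
\begin{itemize}
\item a translate $S'\supset X_{\Kb}$ of a semiabelian subvariety of $S_{\Kb}$,
\item a semiabelian variety $S_0$ over $k$ and a fibration $h:S'\to S_{0,\Kb}$,
\item closed subvarieties $D_0\subsetneq X_0\subset S_0$ over $k$, with $X_0$ irreducible,
\end{itemize}
such that $X_{\Kb}$ is a component of $h^{-1}(X_0)$ and $X\cap D\subset h^{-1}(D_0)$ as sets.
\end{cor}

\begin{proof}
Let $\pi:S\to A$ be the abelian quotient. The map $\Pic A\to\Pic S$ is surjective, so $\mathcal{O}(D)\simeq\pi^*L$ for some $L$. After shrinking $U$, this isomorphism extends to the models.

The canonical section of $\mathcal{O}(D)$ embeds $X\setminus D$ as a closed subvariety $Y$ of $G=S\times_AL^{\times}$. The points in the statement give points of $Y$ with $N_n=0$. So $Y$ is special by Theorem \ref{main} $(i)$. Work over $\Kb$, and let $Y$ be a component of $f^{-1}(Y_0)$ for a fibration $f:G|_B\to G_0$, inducing $\tau$ on the tori.

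Let $M\simeq\gm$ be the torus acting on the factor $L^{\times}$. Put $S'=S|_B$ and $S_0=G_0/\tau(M)$. Then $f$ induces a fibration $h:S'\to S_0$. The line bundles of $S_0$ become algebraically trivial under a surjective map of abelian varieties, so they are algebraically trivial. Thus $S_0$ is semiabelian.

The variety $Y$ is not stable under $M$. Since $M$ is connected, $Y_0$ is not stable under $\tau(M)$. In particular $\tau(M)\neq1$, and $Y_0$ is generically finite over the closure $X_0$ of its image in $S_0$. So $\dim X_0=\dim Y_0$, and $f$ and $h$ have the same relative dimension. It follows that $X$ is a component of $h^{-1}(X_0)$.

Choose a closed subset $D_0\subsetneq X_0$ outside which $Y_0\to X_0$ is finite. The map $G|_B\to S'\times_{S_0}G_0$ is finite. Hence $Y\to X$ is finite over $X\setminus h^{-1}(D_0)$. But this map is a dense open immersion with image $X\setminus D$. Therefore $X\cap D\subset h^{-1}(D_0)$.
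\end{proof}

For $X=S$, the conclusion says that $D$ is contained in the inverse image of a divisor defined over $k$.

\subsection{Denominators on elliptic curves}

When $A$ has no constant part, special subvarieties have a simple shape.

\begin{lem}
\label{traceless}
Suppose that no non-zero abelian subvariety of $A_{\Kb}$ is isogenous to one defined over $k$. Let $Z\subset G_{\Kb}$ be special. Then there are a translate $B\supset\pi(Z)$ of an abelian subvariety and a subtorus $T'$ stabilising $Z$, such that $L_{\chi}|_B$ has finite order whenever $\chi$ is trivial on $T'$.
\end{lem}

\begin{proof}
Take $f:G|_B\to G_0$ as in Definition \ref{special}. The abelian variety under $G_0$ is a quotient of $B$, so it is zero, and $G_0$ is a torus. Let $T'$ be the reduced identity component of $\ker\tau$. It stabilises every component of $f^{-1}(Y_0)$. If $\chi$ is trivial on $T'$, then $\chi^N=\chi_0\circ\tau$ for some $N\geq1$ and some character $\chi_0$ of $G_0$. The function $\chi_0\circ f$ trivialises $L_{\chi}^N|_B$.
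\end{proof}

Let $K=k(t)$. Let $E_1,\dots,E_r$ be elliptic curves over $K$ with non-constant $j$-invariants, given by Weierstrass equations over $k[t]$. For $P\in E_i(K)$ with $P\neq0$, let $B(P)\in k[t]$ be the monic polynomial whose square is the denominator of the abscissa of $P$.

\begin{cor}
\label{eds}
Let $e,s\geq0$. Assume that $e\geq1$, or that the $E_i$ are not all isogenous over $\Kb$. Then only finitely many tuples $(P_1,\dots,P_r)$ of non-zero points $P_i\in E_i(K)$ satisfy an equation
$$
\varepsilon_1B(P_1)+\dots+\varepsilon_rB(P_r)+\varepsilon_{r+1}+\dots+\varepsilon_{r+e}=0
$$
in which no non-empty proper subsum vanishes and each $\varepsilon_j\in K^{\times}$ has at most $s$ distinct zeros and poles.
\end{cor}

\begin{proof}
Let $A=E_1\times\dots\times E_r$. Put $L_j=\mathrm{pr}_j^*\mathcal{O}(-(0))$ for $j\leq r$, and $L_j=\mathcal{O}_A$ for $r<j\leq r+e$. Let $G$ be the corresponding torsor, with basic characters $\chi_j$. The natural maps $L_j\to\mathcal{O}_A$ define regular functions $\lambda_j$ on $G$, and $\lambda_j$ has weight $\chi_j$. Let $Y$ be the hypersurface $\sum_j\lambda_j=0$.

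Take for $U\subset\mathbf{A}^1$ the complement of the zeros of the discriminants, with the Weierstrass models. On $U$, the polynomial $B(P_j)$ generates the ideal $P_j^*\mathcal{O}(-(0))$. So a solution of the equation defines a point $y\in Y(K)$ above $(P_1,\dots,P_r)$, at which $\lambda_j(y)$ is the $j$-th term. The orders of $y$ are those of the $\varepsilon_j$. Hence $N_n(y)\leq(r+e)s$ for all $n$.

By Theorem \ref{main} $(ii)$, $y$ lies on a special subvariety $Z\subset Y_{\Kb}$ of bounded complexity. Take $B$ and $T'$ as in Lemma \ref{traceless}. The function $\sum_j\lambda_j$ vanishes on $T'y$. By linear independence of characters, the subsum corresponding to each character of $T'$ vanishes at $y$. No proper subsum vanishes, so all the $\chi_j$ agree on $T'$. Therefore the bundles $L_j|_B$ are algebraically equivalent to each other.

Suppose that $\dim B>0$. Then some $\mathrm{pr}_j$ is non-constant on $B$, so the common class of the $L_j|_B$ is non-zero. This forces $e=0$, and it forces every $\mathrm{pr}_j$ to be non-constant on $B$. Choose an origin on $B$. The kernel of $\phi_{L_j|_B}$ has the same reduced identity component as the kernel of the homomorphism $B\to E_j$ induced by $\mathrm{pr}_j$. This component is thus independent of $j$, and all the $E_j$ are isogenous. This contradicts the hypothesis.

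So $\pi(Z)$ is the single point $(P_1,\dots,P_r)$. Since $Z$ has bounded complexity, elimination theory bounds the height of this point. As the $E_j$ have non-constant $j$-invariants, they have only finitely many $K$-points of bounded height \cite{la}.
\end{proof}

\begin{rmk}
Take $r=1$ and $\varepsilon_1=-1$, and let the other $\varepsilon_j$ be the monomials of $B(P)$. We find that, for each $e$, only finitely many $P\in E_1(K)$ have a denominator with at most $e$ non-zero coefficients. This is the statement announced in the introduction.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{av} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the Mordell--Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices (1992), no.~5, 103--115.

\bibitem{bbp} F. Benoist, E. Bouscaren and A. Pillay, \emph{On function field Mordell--Lang: the semiabelian case and the socle theorem}, arXiv:1702.02635.

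\bibitem{bo} E. Bouscaren (ed.), \emph{Model theory and algebraic geometry}, Lecture Notes in Math. 1696, Springer, 1998.

\bibitem{cr} G. Cornelissen and J. Reynolds, \emph{The perfect power problem for elliptic curves over function fields}, arXiv:1411.7787.

\bibitem{ea} C. Eagle, \emph{The Mordell--Lang theorem from the Zilber dichotomy}, Master's thesis, University of Waterloo, 2010.

\bibitem{fa} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.

\bibitem{gy} D. Ghioca and S. Yang, \emph{The Mordell--Lang conjecture for semiabelian varieties defined over fields of positive characteristic}, arXiv:2306.03420.

\bibitem{hr} E. Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. 9 (1996), 667--690.

\bibitem{la} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{mt} B. Mazur and J. Tate, \emph{Canonical height pairings via biextensions}, in Arithmetic and geometry, Vol.~I, Progr. Math. 35, Birkh\"auser, 1983, 195--237.

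\bibitem{ms} R. Moosa and T. Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. 126 (2004), 473--522.

\bibitem{mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{vo2} P. Vojta, \emph{Integral points on subvarieties of semiabelian varieties, II}, Amer. J. Math. 121 (1999), 283--313.

\bibitem{vol} J. F. Voloch, \emph{Diophantine approximation on abelian varieties in characteristic $p$}, Amer. J. Math. 117 (1995), 1089--1095.

\end{thebibliography}

\end{document}
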